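# The Betti numbers of character varieties of torus links and free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a closed formula for the Poincaré polynomial of the $G$-character variety of every torus knot and torus link, for every simply connected semisimple complex group $G$. For free groups we compute the mixed Hodge polynomial for every connected reductive $G$, and deduce that it is invariant under Langlands duality. We also prove the conjecture of Florentino and Lawton that character varieties of generalized torus link groups retract onto their compact counterparts. The main ingredient is a vanishing theorem for the cohomology of orbit spaces, which we prove on the toric variety of the Weyl chambers.

## 1. Introduction

Let $G$ be a connected complex reductive group with maximal compact subgroup $K$. For a finitely generated group $\Gamma$, put
$$X_G(\Gamma)=\operatorname{Hom}(\Gamma,G)/\!/G,\qquad X_K(\Gamma)=\operatorname{Hom}(\Gamma,K)/K .$$
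Cohomology has complex coefficients, and $P_t$ denotes the Poincaré polynomial. We study the free group $F_g$, which is the group of the trivial link, and the groups
$$\Gamma=\langle h,\gamma_1,\dots,\gamma_p,f_1,\dots,f_g\mid \gamma_j^{\,n_j}=h,\ [h,f_i]=1\rangle,\qquad n_j\ge1. \tag{1}$$
The torus link $K^d_{n,m}$ consists of $d$ parallel copies of the $(n,m)$-torus knot. Its group is (1) with $(n_1,n_2)=(n,m)$ and $g=d-1$ [GMM1]. For $g=0$, the groups (1) are the generalized torus link groups of [FL3].

### Previous results

Most work on these singular varieties computes the $E$-polynomial, an alternating sum that does not determine the Betti numbers. It has been computed in the following cases:

- torus knots and $SL_r$ with $r\le4$ [Mu, MP, GM];
- torus links and $SL_2$, $SL_3$, by González-Prieto, Martínez and Muñoz [GMM1] (see [AC] for a TQFT computing the representation varieties);
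- free groups and $GL_r$, $SL_r$, $PGL_r$ [MR, FNZ].

Much less is known about Betti numbers. For torus knots they are known for $SL_2$ [Mu], and for $SL_3$ when $n=2$ [GMM2]. For free groups, Baird [Ba] computed them for $SL_2$, and Florentino and Lawton [FL1] showed that $X_{SL_3}(F_2)\simeq S^8$. To my knowledge there was no formula in arbitrary rank for any nonabelian group in either family.

### Results

Let $W$ be a Weyl group acting on a complex Cartan algebra $\mathfrak t$. A *flat* is an intersection of root hyperplanes, including $\mathfrak t$ itself. Write $W_{\mathfrak s}$ for the pointwise stabilizer of a flat $\mathfrak s$. For $w\in W$, let $\mathcal F^w$ be the poset of $w$-stable flats under inclusion, with Möbius function $\mu_w$. For a class function $\varphi$ and a nonempty subset $C\subset W$, set
$$\langle\varphi\rangle_C=\sum_{v\in C}\frac{\varphi(v)}{\det(1-xv)}\Bigg/\sum_{v\in C}\frac1{\det(1-xv)} .$$
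Put $\varepsilon(v)=\det(1-yv\,|\,\mathfrak t)$, and define
$$\Theta_W^g(\varphi_1,\dots,\varphi_p)=\frac1{|W|}\sum_{w\in W}\ \sum_{\mathfrak s_0\subset\mathfrak s\text{ in }\mathcal F^w}\frac{\mu_w(\mathfrak s_0,\mathfrak s)}{\det(1-xw\,|\,\mathfrak t/\mathfrak s_0)}\ \langle\varepsilon\rangle_{wW_{\mathfrak s}}^{\,g}\prod_{j=1}^p\langle\varphi_j\rangle_{wW_{\mathfrak s}} . \tag{2}$$
This is an explicit rational function of $x$ and $y$. When $p=0$ we write $\Theta^g_W(x,y)$.

Let $G$ be simple of rank $\ell$, with coroot lattice $L$ and affine Dynkin diagram $\Delta$. A proper subset $J\subsetneq\Delta$ generates a finite subgroup $W_J$ of the affine Weyl group. This subgroup acts on $\mathfrak t$ through its linear parts, and on $L/nL$ by affine maps. Let $\pi_n(v)$ be the number of fixed points of $v\in W_J$ on $L/nL$.

**Theorem A.** *Let $G$ be simple and simply connected of rank $\ell$, and let $\Gamma$ be as in (1). Put*
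$$\chi_\Gamma(x,y)=\sum_{J\subsetneq\Delta}(-1)^{\ell-|J|}\,\Theta^g_{W_J}(\pi_{n_1},\dots,\pi_{n_p}).$$
*Let $\sigma(u)$ be the sum of the terms of degree $<\ell$ in the power series $(1-u)^{-g}$. Then*
$$P_t(X_G(\Gamma))=\sigma(t^2)+(-t)^\ell\big(\chi_\Gamma(t^2,-t)-\sigma(-t)\big).$$

The Künneth formula extends this to all simply connected semisimple groups.

**Theorem B.** *Let $G$ be connected reductive. All Hodge types in $H^*(X_G(F_g))$ have the form $(e,e)$. Put $\mathsf H_G(t,q)=\sum h^{j;e,e}t^jq^e$. If $G$ is simple of rank $\ell$, then*
$$\mathsf H_G(t,q)=1+(-t)^\ell\big(\Theta^g_W(qt^2,-qt)-1\big).$$
*In general, $\mathsf H_G$ is $(1+qt)^{g\dim Z(G)}$ times the product of these polynomials over the simple factors. In particular, Langlands dual groups have the same mixed Hodge polynomial.*

The last statement is the analogue, for ordinary cohomology, of the mirror symmetry conjectured in [GZ]. Duality for the pair $SL_r$, $PGL_r$ goes back to [FNZ].

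For $SL_r$ these formulas collapse to one generating function. Write $(x)_r=\prod_{i=1}^r(1-x^i)$. Let $\operatorname{Exp}F=\exp\sum_{j\ge1}F(x^j,y^j,z^j)/j$, with inverse $\operatorname{Log}$. Define
$$B(z)=\sum_{r\ge0}\frac{z^r}{(x)_r}\prod_{i=0}^{r-1}(1-yx^i)^g\prod_{j=1}^p\Bigg(\sum_{r_1+\dots+r_{n_j}=r}\frac{(x)_r}{(x)_{r_1}\cdots(x)_{r_{n_j}}}\Bigg),$$
$$A(z)=\operatorname{Exp}\big((1-x)\operatorname{Log}B(z)\big).$$

**Theorem C.** *Let $G=SL_r$. For $p=0$ we have $\Theta^g_W=(1-y)^{-g}[z^r]A(z)$. If the $n_j$ are pairwise coprime, as they are for torus links, then*
$$\chi_\Gamma=\frac{r}{n_1\cdots n_p\,(1-y)^g}\,[z^r]\log A(z).$$

**Theorem D.** *For every group (1) and every connected reductive $G$, the space $X_K(\Gamma)$ is a strong deformation retract of $X_G(\Gamma)$.*

For $g=0$, this is the conjecture of Florentino and Lawton that generalized torus link groups are "flawed" [FL2, FL3].

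The results concern ordinary cohomology in characteristic zero. We do not compute compactly supported cohomology, and Theorem A does not cover groups that are not simply connected.

### Examples

For $SL_2$, Theorem B is Baird's formula. Expanding it in other cases gives:

| $G$ | $g$ | $P_t(X_G(F_g))$ |
|---|---|---|
| $SL_3$ | 2 | $1+t^8$ |
| $SL_3$ | 3 | $1+6t^8+3t^{10}+3t^{11}+t^{12}+3t^{13}+t^{16}$ |
| $SL_4$ | 2 | $1+2t^{12}+t^{15}$ |
| $Sp_4$ | 2 | $1+2t^7+t^{10}$ |
| $G_2$ | 2 | $1+2t^7+t^8+t^{10}+2t^{11}+t^{14}$ |

For the $(n,m)$-torus knot and $SL_3$, Theorems A and C give
$$P_t=1+\tfrac16(n-1)(m-1)(2nm-n-m-4)\,t^2+\tfrac1{12}(n-1)(n-2)(m-1)(m-2)\,t^4 .$$
This agrees with the homology for $n=2$ and with the Euler characteristic found in [GMM2].

### Method

Section 2 reduces everything to compact groups. Section 3 constructs a spectral sequence for orbit spaces, indexed by chains of flats. Section 4 proves that, apart from the constants, its second page lies in a single column. An Euler characteristic then determines every Betti number (Section 5). Section 6 assembles these orbit spaces over the Weyl alcove, where a second concentration occurs. Section 7 treats $SL_r$.

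A similar concentration for linear torus actions is visible in work of Hughes and Swartz [HS]. The use of coherent cohomology was suggested by work of Crowley and Proudfoot [CP]. The combinatorics of Section 6 is in the spirit of Björner and Welker's Segre products [BW].

## 2. Proof of Theorem D

Embed $G$ in $SL_N$ so that $G$ is stable under conjugate transpose and $K=G\cap SU(N)$. Regard $\operatorname{Hom}(\Gamma,G)$ as a closed set of tuples of matrices, with the Hilbert–Schmidt norm. Let $\mathcal K$ be the set of points of minimal norm in their $G$-orbit. It contains $\operatorname{Hom}(\Gamma,K)$.

We use two facts from Kempf–Ness theory [KN, Sc]. The map $\mathcal K/K\to X_G(\Gamma)$ is a homeomorphism, and the stabilizer of a point of $\mathcal K$ is stable under conjugate transpose.

It therefore suffices to deform the inclusion $\mathcal K\to\operatorname{Hom}(\Gamma,G)$ to a map into $\operatorname{Hom}(\Gamma,K)$, by a $K$-equivariant homotopy that is stationary on $\operatorname{Hom}(\Gamma,K)$. The homotopy need not stay inside $\mathcal K$.

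*First stage.* Let $\rho\in\mathcal K$, and let $\rho(h)=ue^{\xi}$ be the polar decomposition. Since $h$ is central, $\rho(h)$ stabilizes $\rho$. Hence $u$ and $\xi$ commute with $\rho(\Gamma)$. Define a homomorphism $\phi:\Gamma\to\mathbb R$ by $\phi(h)=1$, $\phi(\gamma_j)=1/n_j$, $\phi(f_i)=0$. Then
$$\rho_t(\gamma)=\rho(\gamma)e^{-t\phi(\gamma)\xi}$$
is a path of representations with $\rho_1(h)=u\in K$.

*Second stage.* Now let $\rho$ be any representation with $\rho(h)=u\in K$. Let $o$ be the base point of the nonpositively curved symmetric space $G/K$. The element $c=\rho(\gamma_j)$ cyclically permutes the points $o,co,\dots,c^{n_j-1}o$, and $u$ fixes each of them. Write their barycentre as $e^\zeta o$, with $\zeta\in i\operatorname{Lie}K$. It depends continuously on $c$ and is fixed by both $c$ and $u$. Thus $\zeta$ commutes with $u$. The path $e^{-t\zeta}ce^{t\zeta}$ therefore consists of $n_j$-th roots of $u$, and it ends in $K$.

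The centralizer of $u$ is stable under conjugate transpose. So the polar decomposition deforms each $\rho(f_i)$ into $K$ within this centralizer.

Both stages are continuous, $K$-equivariant and stationary on $\operatorname{Hom}(\Gamma,K)$. ∎

For $F_g$, the polar decomposition alone gives the same conclusion [FL1].

## 3. A spectral sequence for orbit spaces

In Sections 3–5, $K$ is any compact connected Lie group, with maximal torus $T$ and Weyl group $W$. Put $\mathfrak t=\operatorname{Lie}T\otimes\mathbb C$ and $R=\mathbb C[\mathfrak t]=H^*(BT)$. For a flat $\mathfrak s$, we write $S\subset T$ for the corresponding subtorus. Its centralizer $Z_K(S)$ is connected, with Weyl group $W_{\mathfrak s}$.

Fix closed connected subgroups $H_1,\dots,H_p$ containing $T$, and let
$$Y=K^g\times K/H_1\times\dots\times K/H_p .$$
Here $K$ acts by conjugation on the first $g$ factors and by translation on the others.

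The fixed sets of a subtorus $S'$ in $K$ and in $K/H$ are $Z_K(S')$ and $Z_K(S')N(T)H/H$. They depend only on $Z_K(S')$. Hence the identity component of every $T$-stabilizer in $Y$ is the torus of a flat.

**Lemma 3.1.** *Pullback identifies $H^*(Y/K)$ with $H^*(Y/T)^W$.*

*Proof.* The fibres of $Y/N(T)\to Y/K$ are the spaces $K_y\backslash K/N(T)$. The manifold $K/N(T)$ is rationally acyclic. The quotient of a rationally acyclic compact manifold by a compact Lie group is rationally acyclic, by the rational case of the Conner conjecture [Ol]. The Vietoris–Begle theorem now gives $H^*(Y/K)=H^*(Y/N(T))=H^*(Y/T)^W$. ∎

Let $\mathcal G$ be a set of flats and $Z$ a $T$-space. Define a semisimplicial space by
$$Z_i=\coprod_{\mathfrak s_0\subsetneq\dots\subsetneq\mathfrak s_i\text{ in }\mathcal G}Z^{S_i}\times_{T/S_0}E(T/S_0),$$
using the functorial bar construction for $E$. The face maps come from inclusions of fixed sets and quotient maps of tori.

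**Lemma 3.2.** *Let $Z$ be a finite $T$-CW complex in which the identity component of every stabilizer is the torus of a flat in $\mathcal G$. Then $|Z_\bullet|\to Z/T$ is an isomorphism on cohomology.*

*Proof.* Both sides are compatible with attaching cells. So we may assume that $Z=T/H$, where $H^0$ is the torus of a flat $\mathfrak s\in\mathcal G$. Only chains with $\mathfrak s_i\subset\mathfrak s$ contribute. Such a chain contributes $H^*(B(H/S_0))=\mathbb C[\mathfrak s/\mathfrak s_0]$ to the first page of the skeletal spectral sequence.

Filter this page by $\dim\mathfrak s_0$. For fixed $\mathfrak s_0\ne\mathfrak s$, adding or deleting $\mathfrak s$ at the end of a chain is a contraction. Only the chain $(\mathfrak s)$ remains, and it contributes $\mathbb C$. ∎

Taking $Z=Y$ and all flats gives a $W$-equivariant spectral sequence
$$E_1^{i,*}=\bigoplus_{\mathfrak s_0\subsetneq\dots\subsetneq\mathfrak s_i}H^*_{T/S_0}(Y^{S_i})\ \Longrightarrow\ H^*(Y/T). \tag{3}$$

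We now describe its first page algebraically. Let $V_1,\dots,V_N$ be finite-dimensional $W$-modules and put $E=V_1\otimes\dots\otimes V_N$. For a root $\alpha$, split each $V_j$ into the eigenspaces $V_j^\pm$ of the reflection $s_\alpha$. Let $E^e_\alpha\subset E$ be the sum of the products $V_1^\pm\otimes\dots\otimes V_N^\pm$ with exactly $e$ minus signs.

Call a polynomial map $\mathfrak t\to E$, or a holomorphic germ at $0$, *$\alpha$-admissible* if for every $e$ its $E^e_\alpha$-component is divisible by $\alpha^e$. Define
$$C^i(V_1,\dots,V_N)=\bigoplus_{\mathfrak s_0\subsetneq\dots\subsetneq\mathfrak s_i}\big\{f\in E\otimes\mathbb C[\mathfrak t/\mathfrak s_0]\ :\ f\text{ is $\alpha$-admissible whenever }\alpha|_{\mathfrak s_i}=0\big\}.$$
The differential is the alternating sum of the inclusions. It preserves the polynomial degree, which we denote by $a$.

**Lemma 3.3.** *The first page of (3) is $C^\bullet(V_1,\dots,V_{g+p})$, where the $V_j$ are $g$ copies of $H^*(T)=\Lambda\mathfrak t^*$ and the permutation modules $\mathbb C^{W/W(H_j)}$.*

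*Proof.* We have $H_T^*(Y^T)=E\otimes R$. Each $Y^S$ has the same total Betti number as $Y^T$, so it is equivariantly formal. The Chang–Skjelbred lemma [CS] then says that $H^*_T(Y^S)$ embeds in $E\otimes R$ as the intersection of the images of the $H_T^*((Y^S)^{S'})$, where $S'$ runs over subtori of codimension one. The set $(Y^S)^{S'}$ equals $Y^T$ unless $S'=S_\alpha:=(\ker\alpha)^0$ for a root $\alpha$ vanishing on $\mathfrak s$.

So we must show that $H_T^*(Y^{S_\alpha})$ is the space of $\alpha$-admissible polynomials. By the Künneth formula, it suffices to show that each factor of $Y$ contributes $(V^+\otimes R)\oplus(V^-\otimes\alpha R)$.

For $K/H$, the fixed set of $S_\alpha$ is a disjoint union of points and 2-spheres of weight $\alpha$. The reflection $s_\alpha$ fixes the points and exchanges the poles of each sphere. This gives the claim.

For $K$, the fixed set is a finite central quotient of $S_\alpha\times SU(2)$. The degree 3 generator of $H^*_T(SU(2))$ restricts to $\alpha\theta$, where $\theta$ generates $H^1$ of the maximal torus of $SU(2)$. Since $V^+=H^*(S_\alpha)$ and $V^-=\theta V^+$, the claim follows again.

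Finally, $S_0$ acts trivially on $Y^S$. Hence $H^*_{T/S_0}(Y^S)$ is the intersection of $H^*_T(Y^S)$ with $E\otimes\mathbb C[\mathfrak t/\mathfrak s_0]$. ∎

The first page has a second grading, by the total exterior degree $k$. An element of bidegree $(a,k)$ in column $i$ has total degree $i+2a+k$. Let $\psi:Y\to Y$ square each of the first $g$ coordinates. It acts on the spectral sequence, by the scalar $2^k$ in exterior degree $k$.

## 4. The vanishing theorem

**Theorem 4.1.** *Suppose that the root system spans $\mathfrak t^*$ and is irreducible of rank $\ell$. Let $V_1,\dots,V_N$ be irreducible $W$-modules, not all trivial. Then $H^i(C^\bullet(V_1,\dots,V_N))=0$ for $i\neq\ell$.*

Let $\mathbb T$ be the complex torus whose character lattice is the weight lattice $P$. Let $\mathbb X$ be its complete normal toric variety for the fan of Weyl chambers.

Each root has constant sign on each chamber, so $e^\alpha$ extends to a morphism $\mathbb X\to\mathbb P^1$. Let $D_\alpha$ be the fibre over $1$. It is a reduced Cartier divisor with no component in the boundary. Distinct positive roots give divisors with no common component.

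Define subsheaves of $E\otimes\mathcal O_{\mathbb X}$ by
$$\mathcal M_\alpha=\bigoplus_eE_\alpha^e\otimes\mathcal O(-eD_\alpha),\qquad \mathcal M=\mathcal M(V_1,\dots,V_N)=\bigcap_{\alpha>0}\mathcal M_\alpha .$$
Sections of $\mathcal M$ extend across subsets of codimension two, because this holds for each $\mathcal M_\alpha$. So a map from a vector bundle to $\mathcal M$ is an isomorphism as soon as it is one in codimension one.

Theorem 4.1 follows from the next two lemmas.

**Lemma 4.2.** *$H^i(\mathbb X,\mathcal M)=0$ for $i\ne\ell$.*

*Proof.* For a dominant weight $\lambda$, the rational functions $e^{w\lambda}$, $w\in W$, generate a line bundle $\mathcal O(\lambda)$. It is nef, and its polytope is the convex hull of $W\lambda$. If $\lambda\neq0$, this polytope has dimension $\ell$, because $W$ acts irreducibly. The Batyrev–Borisov theorem [CLS, Theorem 9.2.7] says that the inverse of a nef line bundle on a complete toric variety has cohomology only in the degree equal to the dimension of its polytope. Thus
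$$H^i(\mathbb X,\mathcal O(-\lambda))=0\qquad(i\ne\ell,\ \ \lambda\neq0\text{ dominant}). \tag{4}$$

Let $\alpha_i$ be the simple roots and $\omega_i$ the fundamental weights. For $w\in W$, put
$$\lambda_w=\sum_{i:\ w^{-1}\alpha_i<0}\omega_i,\qquad e_w=e^{w^{-1}\lambda_w}.$$
Steinberg [St] proved that the $e_w$ form a basis of $\mathbb Z[P]$ over $\mathbb Z[P]^W$. By Galois theory, the matrix $(ue_w)_{u,w\in W}$ therefore has nonzero determinant. This matrix defines a map
$$\beta:\bigoplus_{w\in W}\mathcal O(-\lambda_w)\longrightarrow\mathbb C^W\otimes\mathcal O .$$
The difference $ue_w-s_\alpha ue_w$ vanishes where $e^\alpha=1$. So $\beta$ lands in the sheaf $\mathcal M(\mathbb C^W)$ attached to the regular representation. In particular, $\det\beta$ vanishes to order at least $|W|/2$ along each $D_\alpha$.

Put $\rho=\sum\omega_i$. Then $\det\beta$ is a section of $\mathcal O(\sum_w\lambda_w)=\mathcal O(\rho)^{\otimes|W|/2}$. The Weyl denominator $e^\rho\prod_{\alpha>0}(1-e^{-\alpha})$ is a section of $\mathcal O(\rho)$ with divisor exactly $\sum_{\alpha>0}D_\alpha$. The quotient of $\det\beta$ by its $(|W|/2)$-th power is thus a nonzero regular function on $\mathbb X$, hence a constant.

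At the generic point of any prime divisor, the image of $\beta$ and $\mathcal M(\mathbb C^W)$ therefore have the same colength in $\mathbb C^W\otimes\mathcal O$. So $\beta$ is an isomorphism onto $\mathcal M(\mathbb C^W)$.

The summand $w=1$ corresponds to the trivial subrepresentation, and $\lambda_w\ne0$ for $w\ne1$. The construction $V\mapsto\mathcal M(V)$ is additive. Hence, for every nontrivial irreducible $V$, the sheaf $\mathcal M(V)$ is a direct summand of $\bigoplus_{w\ne1}\mathcal O(-\lambda_w)$.

The natural map $\bigotimes_j\mathcal M(V_j)\to\mathcal M$ is an isomorphism in codimension one, hence an isomorphism. So $\mathcal M$ is a direct summand of a sum of bundles $\mathcal O(-\lambda)$ with $\lambda$ dominant and nonzero. Now apply (4). ∎

**Lemma 4.3.** *For each $a$, the part of $H^i(C^\bullet(V_1,\dots,V_N))$ of polynomial degree $a$ is a direct summand of $H^i(\mathbb X,\mathcal M)$.*

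*Proof.* By GAGA we may work in the analytic topology.

*Step 1: layers.* A *layer* is a connected component of an intersection of subgroups $\ker e^\alpha\subset\mathbb T$, including $\mathbb T$ itself. For a layer $Z$, let $\Phi_Z$ be the set of positive roots with $e^\alpha|_Z=1$. Then $Z$ is a coset of the subtorus whose Lie algebra is the flat $\mathfrak s(Z)=\bigcap_{\alpha\in\Phi_Z}\ker\alpha$.

Let $\mathfrak s$ be a flat, with subtorus $\mathbb S\subset\mathbb T$. The real points of $\mathfrak s$ form a union of cones of the fan. These cones define an open subset
$$U_{\mathfrak s}\cong\overline{\mathbb S}\times(\mathbb T/\mathbb S)$$
of $\mathbb X$, where $\overline{\mathbb S}$ is a complete toric variety. The fibres of the projection $\pi_{\mathfrak s}:U_{\mathfrak s}\to\mathbb T/\mathbb S$ are the closures in $\mathbb X$ of the cosets of $\mathbb S$.

We claim that for every $z\in\mathbb X$ there is a smallest layer $Z_z$ whose closure contains $z$, and that $\Phi_{Z_z}$ equals $\Psi:=\{\alpha>0:z\in D_\alpha\}$.

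Put $\mathfrak s=\bigcap_{\alpha\in\Psi}\ker\alpha$. For $\alpha\in\Psi$ we have $e^\alpha(z)\neq0,\infty$, so $\alpha$ vanishes on the cone of the orbit of $z$. Hence $z\in U_{\mathfrak s}$. The coset $Z_z=\pi_{\mathfrak s}(z)$ is a layer with $\Phi_{Z_z}=\Psi$. If $z\in\overline Z$, then $\Phi_Z\subset\Psi$, so $\mathfrak s\subset\mathfrak s(Z)$. Therefore $Z=\pi_{\mathfrak s(Z)}(z)$ contains $Z_z$. This proves the claim.

*Step 2: a resolution.* Put $\mathcal M_Z=\bigcap_{\alpha\in\Phi_Z}\mathcal M_\alpha\subset E\otimes\mathcal O$. Define
$$\mathcal C^i=\bigoplus_{Z_0\subsetneq\dots\subsetneq Z_i}\mathcal M_{Z_i}\big|_{\overline{Z}_0}.$$
Here the bar denotes restriction as a sheaf of vector spaces, followed by extension by zero. Thus stalks at points of $\overline Z_0$ are unchanged. The alternating sum of inclusions and restrictions makes $\mathcal C^\bullet$ a complex.

The stalk at $z$ involves exactly the chains with $Z_0\supset Z_z$, and the coefficient of a chain depends only on its last term. Adding or deleting $Z_z$ at the start of a chain contracts this stalk complex onto $(\mathcal M_{Z_z})_z=\mathcal M_z$. So $\mathcal M\to\mathcal C^\bullet$ is a resolution.

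*Step 3: its cohomology.* Fix a chain and put $\mathfrak s_0=\mathfrak s(Z_0)$. On $U_{\mathfrak s_0}$, the sheaf $\mathcal M_{Z_i}$ is the pullback of the coherent sheaf $\mathcal N$ on $\mathbb T/\mathbb S_0$ defined by the same divisibility conditions. Since $H^*(\overline{\mathbb S}_0,\mathcal O)=\mathbb C$, we have $R\pi_{\mathfrak s_0*}\mathcal M_{Z_i}=\mathcal N$.

By proper base change, $\mathcal M_{Z_i}|_{\overline Z_0}$ has no higher cohomology, and its sections form the stalk of $\mathcal N$ at the point $Z_0$. In the local coordinate $\xi\mapsto Z_0\exp\xi$, the function $e^\alpha-1$ is a unit times $\alpha$ for each $\alpha\in\Phi_{Z_i}$. Therefore $H^*(\mathbb X,\mathcal M)$ is the cohomology of the complex
$$\mathcal D^i=\bigoplus_{Z_0\subsetneq\dots\subsetneq Z_i}\big\{\text{holomorphic germs }(\mathfrak t/\mathfrak s(Z_0),0)\to E\text{ that are $\alpha$-admissible for all }\alpha\in\Phi_{Z_i}\big\}.$$
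Its differential is again the alternating sum of inclusions.

*Step 4: a retraction.* Define $\iota:C^\bullet\to\mathcal D^\bullet$ by
$$(\iota c)(Z_0,\dots,Z_i)=c(\mathfrak s(Z_0),\dots,\mathfrak s(Z_i)).$$
This makes sense because strict inclusions of layers give strict inclusions of flats, and the roots in $\Phi_{Z_i}$ vanish on $\mathfrak s(Z_i)$.

In the other direction, keep only the chains of layers that contain $1$, and take Taylor terms of degree $a$. The layers containing $1$ are exactly the subtori of the flats, and for them $\Phi_Z$ consists of all positive roots vanishing on the flat. So this map lands in $C^\bullet$.

Both maps are chain maps, and their composite is the identity in polynomial degree $a$. ∎

## 5. Cohomology of the orbit spaces

**Proposition 5.1.** *Suppose that $K$ is simple of rank $\ell$.*

*(a) The second page of (3) consists of $\mathbb C$ in position $(0,0)$ and of column $\ell$. The spectral sequence degenerates there.*

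*(b) For every flat $\mathfrak s\ne0$, the restriction $H^j(Y/T)\to H^j(Y^S/T)$ is zero for $j>0$.*

*Proof.* (a) Decompose the modules $V_j$ of Lemma 3.3 into irreducibles. Each contains the trivial module exactly once. The summand in which all factors are trivial is the first page for a point. Its cohomology is $\mathbb C$, by the proof of Lemma 3.2. Theorem 4.1 applies to all other summands. No higher differential is possible.

(b) By (a), classes of positive degree vanish on the $(\ell-1)$-skeleton of $|Y_\bullet|$. This skeleton contains the subspace formed by the chains with $\mathfrak s_0\supset\mathfrak s$. By Lemma 3.2, applied to the flats containing $\mathfrak s$, that subspace computes $H^*(Y^S/T)$. ∎

Now let $K$ be arbitrary and put $Q=Y/K$. Let $K_c$ run over the simple factors of the adjoint group. Let $Y_c$ and $Q_c$ be the analogues of $Y$ and $Q$ for $K_c$ and the images of the $H_j$.

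The isogeny $K\to K^{\rm ab}\times\prod_cK_c$ induces an isomorphism on the first page of (3), by Lemma 3.3. Lemma 3.1 therefore gives
$$H^*(Q)=H^*(K^{\rm ab})^{\otimes g}\otimes\bigotimes_c\big(\mathbb C\oplus\widetilde H^*(Q_c)\big). \tag{5}$$
Here $H^*(K^{\rm ab})=\Lambda((\mathfrak t^*)^W)=(\Lambda\mathfrak t^*)^W$.

We give (5) a trigrading $(i,a,k)$. On $\widetilde H^*(Q_c)$, put $i=\operatorname{rank}K_c$ and take $(a,k)$ from Proposition 5.1. On $H^*(K^{\rm ab})^{\otimes g}$, put $i=a=0$ and let $k$ be the degree. The cohomological degree is always $i+2a+k$, and $\psi$ acts by $2^k$. Set
$$\chi(Q)=\sum(-1)^{i+k}x^ay^k\dim H^*(Q)_{i,a,k},$$
and extend $\chi$ additively to disjoint unions.

**Proposition 5.2.** *Let $\varphi_j$ be the character of $\mathbb C^{W/W(H_j)}$. Then $\chi(Q)=\Theta^g_W(\varphi_1,\dots,\varphi_p)$.*

*Proof.* Both sides are multiplicative over the central torus and the simple factors, and they agree for a torus. So assume that $K$ is simple. By Lemma 3.1 and Proposition 5.1, $\chi(Q)$ is the bigraded Euler characteristic of the $W$-invariants of the first page of (3). We compute traces with weight $x^a(-y)^k$.

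Only chains in $\mathcal F^w$ contribute to the trace of $w$. The signed number of such chains from $\mathfrak s_0$ to $\mathfrak s$ is $\mu_w(\mathfrak s_0,\mathfrak s)$. By equivariant formality, each contributes
$$\operatorname{tr}(w\,|\,H^*(Y^S))\big/\det(1-xw\,|\,\mathfrak t/\mathfrak s_0).$$

Let $Z$ be one factor of $Y$, with corresponding module $V$. Every $s_\alpha$-invariant element of $V\otimes R$ is $\alpha$-admissible. Hence
$$H^*_{Z_K(S)}(Z^S)=H^*_T(Z^S)^{W_{\mathfrak s}}=(V\otimes R)^{W_{\mathfrak s}}.$$
By equivariant formality, this has the same $w$-trace as $H^*(Z^S)\otimes R^{W_{\mathfrak s}}$. Molien's formula now shows that $\operatorname{tr}(w\,|\,H^*(Z^S))$ equals $\langle\varepsilon\rangle_{wW_{\mathfrak s}}$ for $Z=K$, and $\langle\varphi_j\rangle_{wW_{\mathfrak s}}$ for $Z=K/H_j$. Averaging over $w$ gives (2). ∎

Taking the trace of $w=1$ instead of averaging gives the Betti numbers of $Y/T$. This covers the torus orbit spaces of all Grassmannians and flag manifolds, of which small cases were computed in [BT, Sü].

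**Proof of Theorem B.** Take $p=0$, so that $Q=X_K(F_g)\simeq X_G(F_g)$. The isomorphism (5) is induced by a morphism of complex character varieties. So we may assume that $G$ is simple.

Replace each Borel construction in $Y_\bullet$ by the nerve of the action of $T_{\mathbb C}/S_{0,\mathbb C}$ on $Z_G(S_i)^g$. This does not change homotopy types, and it gives a diagram of algebraic varieties mapping to $X_G(F_g)$. By [De, §8.3], (3) is then a spectral sequence of mixed Hodge structures. By Lemma 3.1, $H^*(X_G(F_g))$ embeds in its abutment as a mixed Hodge substructure.

For each chain, the part of bidegree $(a,k)$ embeds in $H^k(T_{\mathbb C}^g)\otimes H^{2a}(BT_{\mathbb C})$, which has type $(a+k,a+k)$. A reduced class of bidegree $(a,k)$ therefore contributes $q^{a+k}t^{\ell+2a+k}$ to $\mathsf H_G$. It contributes $(-1)^{\ell+k}x^ay^k$ to $\chi(Q)$. The formula follows from Proposition 5.2.

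Finally, (2) depends only on the action of $W$ on $\mathfrak t$, which is the same for Langlands dual groups. ∎

## 6. Proof of Theorem A

By Theorem D we may work with $X=X_K(\Gamma)$, where $K$ is simple and simply connected.

### 6.1. Fibres over the alcove

Normalize the exponential map so that its kernel is $L$. The conjugacy class of $\rho(h)$ defines a map from $X$ to the closed fundamental alcove $\mathfrak A$, which is an $\ell$-simplex. Its open faces $\mathfrak A_J$ are indexed by the subsets $J\subsetneq\Delta$ and have dimension $\ell-|J|$.

Centralizers of elements of $K$ are connected. For $\xi\in\mathfrak A_J$, the centralizer $K_J$ of $\exp\xi$ depends only on $J$. It has Dynkin diagram $J$ and Weyl group $W_J$.

Every $n$-th root of $\exp\xi$ lies in $K_J$. The roots lying in $T$ are the elements $\exp((\xi-\lambda)/n)$ with $\lambda\in L/nL$, and $W_J$ permutes them by its affine action on $L/nL$. The centralizer $H_{J,\lambda}$ of such a root is a connected subgroup of $K_J$ containing $T$. Its Weyl group is the stabilizer of $\lambda$ in $W_J$. So the fibre of $X$ over $\xi$ is
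$$X_J=\coprod_{\lambda_j\in W_J\backslash(L/n_jL)}\Big(K_J^g\times\prod_jK_J/H_{J,\lambda_j}\Big)\Big/K_J .$$
Since (2) is linear in each $\varphi_j$, Proposition 5.2 gives
$$\chi(X_J)=\Theta^g_{W_J}(\pi_{n_1},\dots,\pi_{n_p}). \tag{6}$$

If $\xi'$ lies in the closure of $\mathfrak A_J$, then $\exp((\xi'-\xi)/n_j)$ is central in $K_J$. Multiplying each $\rho(\gamma_j)$ by this element maps the fibre over $\xi$ to the fibre over $\xi'$. This trivializes $X$ over each open face. It also gives attaching maps $X_{J'}\to X_J$ for $J'\subset J$, induced by the inclusion $K_{J'}\subset K_J$.

Filtering $X$ by the skeleta of $\mathfrak A$ yields a spectral sequence
$$\mathcal E_1^{b,*}=\bigoplus_{|J|=\ell-b}H^*(X_J)\ \Longrightarrow\ H^*(X). \tag{7}$$
Its differential $d_1$ is the alternating sum of the pullbacks along the attaching maps. The map $\psi$ that squares each $\rho(f_i)$ acts on (7). So all differentials preserve $k$.

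### 6.2. Splitting the first page

Apply (5) to each component of $X_J$. The simple factors $c$ are the connected components of the diagram $J$. For a union $I$ of components of $J$, let the *$I$-summand* of $H^*(X_J)$ be the part where we take $\widetilde H^*(Q_c)$ for $c\subset I$, and $\mathbb C$ for the other $c$. On this summand $i=|I|$.

Let $J'\subset J$. Consider a component $Y'/K_{J'}$ of $X_{J'}$ and its map to one of the factors $Q_c$ of the corresponding component of $X_J$.

- Suppose $c\subset J'$. Then $c$ is a component of $J'$, and the map is the projection to the same space $Q_c$. Indeed, the images of $H_{J,\lambda}$ and $H_{J',\lambda}$ in $K_c$ are both determined by the stabilizer of $\lambda$ in $W_c$.
- Suppose $c\not\subset J'$. Then the image of $K_{J'}$ in $K_c$ centralizes the torus $S$ of a nonzero flat. So $Y'/T\to Q_c$ factors through $Y_c^S/T$. By Proposition 5.1(b) and Lemma 3.1, the pullback of $\widetilde H^*(Q_c)$ to $Y'/K_{J'}$ is zero.

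Pullback is a ring homomorphism. It therefore kills the $I$-summand if $I\not\subset J'$, and otherwise maps it to the $I$-summand. Thus $d_1$ preserves $(i,a,k)$, and
$$\mathcal E_1=\bigoplus_{I\subsetneq\Delta}\mathcal E_1(I)$$
as a complex.

### 6.3. A lemma on Coxeter groups

By a *diagram* we mean a family of vector spaces indexed by subsets $J$, with compatible maps from the $J$-term to the $J'$-term for $J'\subset J$. Taking alternating sums turns a diagram into a complex.

For a subset $D$, let $\mathcal P_D$ be the diagram equal to $\mathbb C$ when $J\cap D=\emptyset$ and to $0$ otherwise, with identity maps between nonzero terms. Then $\mathcal P_D\otimes\mathcal P_{D'}=\mathcal P_{D\cup D'}$. We use two elementary facts.

**(F1)** If $J$ runs over all subsets of a finite set $\Sigma$, the complex of $\mathcal P_D$ is exact unless $D=\Sigma$. In that case it has only the term $J=\emptyset$.

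**(F2)** Let $J$ run over the proper subsets of $\Delta$, placed in degree $\ell-|J|$. The cohomology of $\mathcal P_D$ is $\mathbb C$ in degree $0$ if $D=\emptyset$, is $\mathbb C$ in degree $\ell$ if $D=\Delta$, and vanishes otherwise.

**Lemma 6.1.** *Let $U$ be either the regular representation of a finite Coxeter group, or the permutation module $\mathbb C^{L/nL}$ of the affine Weyl group. Then the diagram $J\mapsto U^{W_J}$ is a direct sum of diagrams $\mathcal P_D$, exactly one of which has $D=\emptyset$.*

*Proof.* Let $\Sigma$ be the set of simple reflections. In the finite case, let $\Omega$ be the whole group. In the affine case, let $\Omega=\{w:w\mathfrak A\subset n\mathfrak A\}$. The simplex $n\mathfrak A$ is a strict fundamental domain for $W\ltimes nL$, the stabilizer of $0\in L/nL$.

In both cases, $U$ is therefore the space of functions on $\Omega$, and $U^{W_J}$ consists of the functions that are constant on each set $\Omega\cap wW_J$. If $w\in\Omega$, then the shortest element of $wW_J$ also lies in $\Omega$. In the affine case this holds because $n\mathfrak A$ is convex, and so contains every minimal gallery between its alcoves.

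For $w\in\Omega$, let $D(w)$ be its right descent set, and let $v_w$ be the indicator function of $\Omega\cap wW_{\Sigma\setminus D(w)}$. It is supported on $w$ and on longer elements, so the $v_w$ form a basis of $U$.

If $D(w)\cap J=\emptyset$, then $v_w\in U^{W_J}$. The elements $w$ with this property are the shortest elements of the sets $\Omega\cap wW_J$, so their number is $\dim U^{W_J}$. Hence the diagram is $\bigoplus_{w\in\Omega}\mathcal P_{D(w)}$. Only $w=1$ has empty descent set. ∎

### 6.4. The second page

**Lemma 6.2.** *If $I\neq\emptyset$, the cohomology of $\mathcal E_1(I)$ lies in column $b=\ell-|I|$.*

*Proof.* Let $I^\perp$ be the set of nodes that are neither in $I$ nor adjacent to $I$. Since $\Delta$ is connected, $\widehat I=I\sqcup I^\perp$ is a proper subset. The complex $\mathcal E_1(I)$ involves exactly the sets $J=I\sqcup J'$ with $J'\subset I^\perp$.

It splits according to the components of $X_{\widehat I}$. Such a component is given by $W_{\widehat I}$-orbits $O_j\subset L/n_jL$. By §6.2, the corresponding summand is the fixed vector space $\bigotimes_{c\subset I}\widetilde H^*(Q_c)$ tensored with the complex of the diagram
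$$J'\longmapsto\big((\Lambda\mathfrak t^*)^{W_I\times W_{J'}}\big)^{\otimes g}\otimes\bigotimes_j(\mathbb C^{O_j})^{W_I\times W_{J'}} .$$

Each tensor factor has the form $U^{W_{J'}}$, where $U$ is a module for the finite Coxeter group $W_{I^\perp}$. Every such $U$ is a direct summand of a multiple of the regular representation. By Lemma 6.1, the whole diagram is a direct summand of a sum of diagrams $\mathcal P_D$. By (F1), its cohomology lies at $J'=\emptyset$. ∎

**Lemma 6.3.** *In a column $b<\ell$, the cohomology of $\mathcal E_1(\emptyset)$ has exterior degree $k=b$. Its dimension is the coefficient of $u^b$ in $(1-u)^{-g}$.*

*Proof.* Identify $\mathfrak t^*$ with $\mathfrak t$. Then $\mathcal E_1(\emptyset)$ is the sum, over tuples $(k_1,\dots,k_g)$ with $0\le k_i\le\ell$, of the complexes of the diagrams
$$\mathcal A:\ J\longmapsto\bigotimes_i\Lambda^{k_i}(\mathfrak t^{W_J})\otimes\bigotimes_j(\mathbb C^{L/n_jL})^{W_J}.$$
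Put $k=\sum k_i$.

The linear parts of the affine simple roots satisfy a single relation $\sum_{\nu\in\Delta}m_\nu\alpha_\nu=0$, with all $m_\nu>0$. Evaluating these roots identifies $\mathfrak t^{W_J}$ with the kernel of the surjection $(m_\nu):\mathbb C^{\Delta\setminus J}\to\mathbb C$. The Koszul complex gives exact sequences, natural in $J$:
$$0\to\Lambda^{k_i}(\mathfrak t^{W_J})\to\Lambda^{k_i}\mathbb C^{\Delta\setminus J}\to\Lambda^{k_i-1}\mathbb C^{\Delta\setminus J}\to\dots\to\mathbb C\to0 .$$
The diagram $J\mapsto\Lambda^e\mathbb C^{\Delta\setminus J}$ is $\bigoplus_{|D|=e}\mathcal P_D$.

Tensor these sequences together and use Lemma 6.1. We obtain a resolution
$$0\to\mathcal A\to\mathcal A^0\to\dots\to\mathcal A^k\to0$$
by sums of diagrams $\mathcal P_D$, in which $\mathcal P_\emptyset$ occurs exactly once, namely in $\mathcal A^k$.

By (F2), the first page of the spectral sequence of this resolution consists of one copy of $\mathbb C$ in total degree $k$, together with terms of total degree at least $\ell$. The copy of $\mathbb C$ lies in the last column, so it supports no differential. If $k<\ell$, nothing can hit it either.

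Thus in degrees below $\ell$, the cohomology of $\mathcal A$ is $\mathbb C$ in degree $k$ if $k<\ell$, and is zero otherwise. Counting the tuples with sum $k$ completes the proof. ∎

### 6.5. Degeneration and the formula

By Lemmas 6.2 and 6.3, $\mathcal E_2$ is spanned by classes of two kinds.

- *Regular* classes have $b+i=\ell$. Their total degree is $\ell+2a+k$.
- *Exceptional* classes have $i=a=0$ and $b=k<\ell$. Their total degree is $2k$, and they are counted by $\sigma$.

A higher differential preserves $k$ and raises the total degree by one. By parity, it cannot join two regular classes. It cannot send a regular class to an exceptional one, since $\ell+2a+k>2k$ when $k<\ell$. Finally, it lowers the fibre degree $i+2a+k$, so it vanishes on exceptional classes, whose fibre degree is already the minimum $k$.

Hence (7) degenerates at $\mathcal E_2$.

Since $d_1$ preserves $(i,a,k)$, equation (6) gives
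$$\chi_\Gamma(x,y)=\sum(-1)^{b+i+k}x^ay^k\dim(\mathcal E_2^{b})_{i,a,k}.$$
The exceptional classes contribute $\sigma(y)$ to this sum and $\sigma(t^2)$ to $P_t(X)$. A regular class contributes $(-1)^\ell x^a(-y)^k$ to the sum and $t^{\ell+2a+k}$ to $P_t(X)$. Theorem A follows. ∎

## 7. Proof of Theorem C

Let
$$Y_r=U(r)^g\times\prod_j\{c\in U(r):c^{n_j}=1\},\qquad A_r=\chi(Y_r/U(r)).$$
We first show that $\sum A_rz^r=A(z)$.

Put $M_r=H^*_T(Y_r)$. We regard it as a virtual bigraded representation of the symmetric group $\mathfrak S_r$, with the odd part counted negatively. The components of $Y_r$ are products of copies of $U(r)$ and partial flag manifolds. By equivariant formality, the series of the invariants of $M_r$ is therefore $[z^r]B(z)$.

Flats correspond to set partitions of $\{1,\dots,r\}$, and $H_T^*(Y_r^S)$ is the tensor product of the $M_{|b|}$ over the blocks $b$. Define virtual representations $N_r$ recursively by
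$$M_r=\sum_{\mathfrak s}N(\mathfrak s),\qquad N(\mathfrak s)=\bigotimes_{\text{blocks }b}N_{|b|},$$
where $\mathfrak S_r$ permutes summands and factors with the usual sign rule. Let $N(z)$ be the generating series of the invariants of the $N_r$. Taking invariants gives $B=\operatorname{Exp}N$.

Applying the definition block by block gives $H^*_T(Y_r^{S_0})=\sum_{\mathfrak s\supset\mathfrak s_0}N(\mathfrak s)$, as virtual representations of the stabilizer of $\mathfrak s_0$. By the proof of Proposition 5.2, the summand in (2) equals
$$\mu_w(\mathfrak s_0,\mathfrak s)\,\det(1-xw\,|\,\mathfrak s_0)\,\operatorname{tr}(w\,|\,H_T^*(Y_r^S)).$$
Möbius inversion in $\mathcal F^w$ now gives
$$A_r=\frac1{r!}\sum_w\sum_{\mathfrak s_0\in\mathcal F^w}\det(1-xw\,|\,\mathfrak s_0)\operatorname{tr}(w\,|\,N(\mathfrak s_0)).$$
The determinant has one factor $1-x^e$ for each $e$-cycle of $w$ on the blocks. This is exactly the effect of replacing every $N_r$ by $(1-x)N_r$. Hence
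$$\sum A_rz^r=\operatorname{Exp}((1-x)N)=A(z).$$
For $p=0$, removing the central factor $(1-y)^g$ in (5) proves the first assertion.

For the second, let $X'$ be the space of conjugacy classes of representations $\rho:\Gamma\to U(r)$ with $\rho(h)$ and all $\rho(f_i)$ in $SU(r)$. Put $n=n_1\cdots n_p$. The values of the determinants $\det\rho(\gamma_j)$ split $X'$ into $n$ pieces, one of which is $X_{SU(r)}(\Gamma)$.

For $\tau^{rn}=1$, multiply each $\rho(\gamma_j)$ by $\tau^{n/n_j}$. Since the $n_j$ are pairwise coprime, these maps permute the pieces transitively. They cover automorphisms of the alcove and preserve the trigradings of the fibres. Writing $X'_J$ for the fibres of $X'$, we get
$$n\,\chi_\Gamma=\sum_{J\subsetneq\Delta}(-1)^{\ell-|J|}\chi(X'_J).$$

A face of dimension $e-1$ corresponds to an $e$-element subset $\Delta\setminus J$ of the $r$-cycle $\Delta$. The gaps $r_1,\dots,r_e$ between its elements are the eigenvalue multiplicities of $\rho(h)$. By (5),
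$$\chi(X_J')=(1-y)^{-g}A_{r_1}\cdots A_{r_e}.$$
The sum of $A_{r_1}\cdots A_{r_e}$ over all $e$-element subsets is $\frac re[z^r](A-1)^e$. Summing over $e$ with sign $(-1)^{e-1}$ gives $r[z^r]\log A$, as required. ∎
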